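\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\vecb}[1]{\boldsymbol{#1}}

\title{Sharp bounds for the floor function sums of Jacobsthal and Tverberg}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A25; Secondary 26D15, 60E15}
\keywords{Floor function, Jacobsthal's inequality, piecewise-affine functions}

\begin{document}

\begin{abstract}
The Jacobsthal--Tverberg sum $S_m(\vecb a,K)$ is a partial sum of the $n$th finite difference of $\lfloor i/m\rfloor$ with steps $a_1,\ldots,a_n$. Its sharp bound on one side is known for every $n$, but on the other side only for $n\leq3$. We determine the missing sharp constant for every $n$, in closed form, and show that it is attained at the points conjectured by Thanatipanonda and Wong. We also locate the exact extremum for every modulus $m\geq12(n+1)^2$. These results follow from a sharp inequality for a piecewise-affine function on the $(n+1)$-dimensional torus.
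\end{abstract}

\maketitle

\section{Introduction}
\subsection{The sums of Jacobsthal and Tverberg}
Take $K+1$ cyclically consecutive digits in base $m$, add the same digit $a_1$ to each of them, and count the carries. Where should the run of digits begin if we want as few carries as possible? Beginning at $0$ is at least as good as beginning at any other digit $a_2$. This is the inequality
\[
\sum_{i=0}^{K}\left(\left\lfloor\frac{i+a_1+a_2}{m}\right\rfloor-\left\lfloor\frac{i+a_1}{m}\right\rfloor-\left\lfloor\frac{i+a_2}{m}\right\rfloor+\left\lfloor\frac{i}{m}\right\rfloor\right)\geq0,
\]
which Jacobsthal \cite{jacobsthal} proved in 1957. The sum was studied further by Carlitz \cite{carlitz} and Grimson \cite{grimson}.

Tverberg \cite{tverberg} raised the problem of bounding the analogous sums with more parameters. For integers $m\geq1$, $n\geq2$ and $0\leq a_1,\ldots,a_n,K\leq m-1$, write $a_T=\sum_{j\in T}a_j$ and define
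\[
S_m(\vecb a,K)=\sum_{i=0}^{K}\ \sum_{T\subseteq\{1,\ldots,n\}}(-1)^{n-|T|}\left\lfloor\frac{i+a_T}{m}\right\rfloor .
\]
Onphaeng and Pongsriiam \cite{op} proved that
\begin{equation}\label{eq:op}
|S_m(\vecb a,K)|\leq2^{n-2}\lfloor m/2\rfloor .
\end{equation}
This is sharp as an upper bound for $(-1)^nS_m$, as one sees by taking $a_1=\cdots=a_n=K+1=m/2$. Variants with other rounding functions are treated in \cite{okp}. What remains of Tverberg's problem is the opposite extreme value
\[
M_n(m)=\max_{\vecb a,K}\,(-1)^{n+1}S_m(\vecb a,K).
\]
Jacobsthal's inequality says that $M_2(m)=0$. Tverberg stated the sharp bound $M_3(m)\leq\lfloor m/3\rfloor$, and a proof was given by Thanatipanonda and Wong \cite{tw}. On the basis of computations, they also predicted where the extreme value occurs for larger $n$. We paraphrase their prediction.

\begin{conjecture}[{\cite[Conjecture 17]{tw}}]\label{conj:tw}
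Let $k\geq1$.
\begin{enumerate}
\item If $n\in\{4k-1,4k,4k+1\}$ and $2k+1$ divides $m$, then $M_n(m)$ is attained exactly when $a_1,\ldots,a_n,K+1$ all equal $\frac{km}{2k+1}$ or all equal $\frac{(k+1)m}{2k+1}$.
\item If $n=4k+2$ and both $2k+1$ and $2k+3$ divide $m$, then $M_n(m)$ is attained at these two points, and also when the common value is $\frac{(k+1)m}{2k+3}$ or $\frac{(k+2)m}{2k+3}$.
\end{enumerate}
\end{conjecture}

They also fitted a recurrence in $n$ to the values of $S_m/m$ at these points. We give a closed formula for these values and do not discuss the recurrence.

\subsection{The sharp bounds}
For $n\geq2$, put $k=\lfloor(n+1)/4\rfloor$ and
\[
\gamma_n=2^{n-3}-\theta_n\binom{n-1}{\lfloor(n-1)/2\rfloor},\qquad
\theta_n=\begin{cases}1/2&\text{if }n\equiv2\pmod4,\\ k/(2k+1)&\text{otherwise.}\end{cases}
\]
Thus $\gamma_2,\ldots,\gamma_{11}$ are $0,\frac13,1,2,3,8,18,36,65,148$. Our main result is the following.

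\begin{theorem}\label{thm:main}
Let $n\geq3$, $m\geq1$ and $k=\lfloor(n+1)/4\rfloor$. For all $\vecb a$ and $K$,
\[
(-1)^{n+1}S_m(\vecb a,K)\leq\gamma_nm .
\]
\begin{enumerate}
\item If $n\not\equiv2\pmod4$, equality holds if and only if $a_1,\ldots,a_n,K+1$ all equal $\frac{km}{2k+1}$ or all equal $\frac{(k+1)m}{2k+1}$.
\item If $n\equiv2\pmod4$, equality holds whenever $a_1,\ldots,a_n,K+1$ all lie in $\bigl[\frac{km}{2k+1},\frac{(k+1)m}{2k+3}\bigr]$ or all lie in $\bigl[\frac{(k+2)m}{2k+3},\frac{(k+1)m}{2k+1}\bigr]$.
\end{enumerate}
In particular, Conjecture \ref{conj:tw} is true.
\end{theorem}

The conjecture says nothing about moduli which fail its divisibility conditions. We show that, once $m$ is moderately large, it is enough to round the conjectured point.

\begin{theorem}\label{thm:moduli}
Let $n\geq3$, $k=\lfloor(n+1)/4\rfloor$ and $m\geq12(n+1)^2$. Then $M_n(m)$ is attained at a point where each of $a_1,\ldots,a_n,K+1$ is $\lfloor\frac{km}{2k+1}\rfloor$ or $\lceil\frac{km}{2k+1}\rceil$. For such $m$, the difference $\gamma_nm-M_n(m)$ depends only on $n$ and the residue of $m$ modulo $2k+1$, and it vanishes if $n\equiv2\pmod4$.
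\end{theorem}

We will see that $S_m$ is symmetric in $a_1,\ldots,a_n,K+1$, so this expresses $M_n(m)$ as the largest of $n+2$ explicit numbers. For $n\geq5$ and $m<12(n+1)^2$, we do not determine $M_n(m)$ beyond what Theorem \ref{thm:main} gives. In the first previously open case, the threshold can be almost removed.

\begin{corollary}\label{cor:four}
Let $n=4$ and $m\geq5$. The minimum of $S_m(\vecb a,K)$ is $-m$ if $3\mid m$, and $-(m-2)$ otherwise.
\end{corollary}

\subsection{A piecewise-affine function on the torus}
Let $\T=\R/\Z$, and let $\varphi(v)=\{v\}(1-\{v\})$, where $\{v\}$ is the fractional part. This function is even and $1$-periodic. For $N\geq3$, define $\Phi_N:\T^N\to\R$ by
\[
\Phi_N(\vecb x)=\sum_{T\subseteq\{1,\ldots,N\}}(-1)^{|T|}\varphi(x_T).
\]
Finite differences of order at least three annihilate quadratic polynomials, so $\Phi_N$ is piecewise-affine.

For an integer $u\geq0$, division with remainder gives
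\[
\sum_{i=0}^{u-1}\left\lfloor\frac im\right\rfloor=\frac{u^2}{2m}-\frac u2+\frac m2\,\varphi\Bigl(\frac um\Bigr).
\]
The sum $S_m(\vecb a,K)$ is the finite difference of the left side at $u=0$ with steps $a_1,\ldots,a_n,K+1$. Therefore
\begin{equation}\label{eq:torus}
(-1)^{n+1}S_m(\vecb a,K)=\frac m2\,\Phi_{n+1}\Bigl(\frac{a_1}m,\ldots,\frac{a_n}m,\frac{K+1}m\Bigr),
\end{equation}
and Theorem \ref{thm:main} is the restriction of the next statement to rational points.

\begin{theorem}\label{thm:torus}
Let $N\geq3$ and $k=\lfloor N/4\rfloor$. The maximum of $\Phi_N$ is $2\gamma_{N-1}$. If $N\not\equiv3\pmod4$, it is attained exactly at $\pm\frac{k}{2k+1}(1,\ldots,1)$. If $N\equiv3\pmod4$, it is attained throughout $\pm\bigl[\frac{k}{2k+1},\frac{k+1}{2k+3}\bigr]^N$.
\end{theorem}

\subsection{Preliminaries}
Section \ref{sec:torus} contains the proof of Theorem \ref{thm:torus}. In Section \ref{sec:moduli} we deduce Theorem \ref{thm:moduli} and Corollary \ref{cor:four} from the estimates obtained along the way.

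We write $[N]=\{1,\ldots,N\}$, $v_+=\max(v,0)$, $\vecb 1=(1,\ldots,1)$, and $x_T=\sum_{j\in T}x_j$ for any vector $\vecb x$. The symbol $\E_\kappa$ denotes the average over the $2^{N-1}$ sets $T\subseteq[N]$ with $|T|\equiv\kappa\pmod2$. Throughout, $r=\lceil N/2\rceil$. We put
\[
e_s=\frac1{2^{2s+1}}\binom{2s}{s},\qquad\text{so that}\qquad e_s=\frac{2s-1}{2s}\,e_{s-1}.
\]
The only outside result we need is de Moivre's formula for the mean deviation: if $B$ is the number of heads in $2s$ tosses of a fair coin, then $\E|B-s|=2se_s$.

\section{The maximum on the torus}\label{sec:torus}

\subsection{Proof sketch of Theorem \ref{thm:torus}}
Substitute $\vecb x=\frac12\vecb1+\vecb y$. If all subset sums $y_T$ lie in $[0,1]$, then
\[
\frac14-2^{1-N}\Phi_N(\vecb x)=\E_1\Bigl|y_T-\frac12\Bigr|.
\]
The right side is convex and symmetric, and it is minimized at the conjectured point. The difficulty is that convexity is lost when the subset sums wrap around the circle.

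We regard the subset sums as the vertices of a cube projected to the line. Deleting the shortest edge direction splits the cube in two, and the function we are minimizing is the average of its values on the two halves. If both halves still reach an integer, we use induction. If one does not, then at most one vertex sticks out of a unit interval. That vertex causes a loss, but it also improves the convex bound, and the improvement is enough to pay for the loss.

This argument gives the right constant when $N\equiv1,2\pmod4$. For $N\equiv3\pmod4$ we need a second induction, which removes two directions at a time and records which end of the cube reaches an integer. The case $N\equiv0\pmod4$ follows by splitting once and applying one estimate to each half.

\subsection{Passing to coloured cubes}
\begin{definition}
A \emph{cube} of size $N$ is a triple $X=(z;\vecb h;\kappa)$, where $z\in\R$, $\kappa\in\Z/2\Z$, and the \emph{steps} are listed in increasing order, $0\leq h_1\leq\cdots\leq h_N\leq1/2$. Its \emph{vertices} are the numbers $z+h_T$ for $T\subseteq[N]$, counted with multiplicity. A vertex is \emph{black} if $|T|\equiv\kappa\pmod 2$ and \emph{white} otherwise. Writing $H=h_{[N]}$, the \emph{span} of $X$ is $[z,z+H]$, and its \emph{deficit} is
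\[
D(X)=\frac14+\E_{v\text{ black}}\,\varphi\Bigl(v+\frac12\Bigr)-\E_{v\text{ white}}\,\varphi(v).
\]
\end{definition}

The deficit is unchanged by integer translations. It is also unchanged by the reflection $v\mapsto-v$, which turns $X$ into $(-z-H;\vecb h;\kappa+N)$. The \emph{lower} and \emph{upper halves} of $X$ are
\[
(z;h_2,\ldots,h_N;\kappa)\qquad\text{and}\qquad(z+h_1;h_2,\ldots,h_N;\kappa+1).
\]
They partition the coloured vertices of $X$, so $D(X)$ is the average of their deficits.

For $\vecb y\in[-\frac12,\frac12]^N$, the numbers $y_T$, coloured black when $|T|$ is odd, form a cube $X(\vecb y)$ with steps $|y_j|$. We write $D(\vecb y)$ for its deficit. Then $D(-\vecb y)=D(\vecb y)$ and
\begin{equation}\label{eq:deficit}
\Phi_N\bigl(\tfrac12\vecb1+\vecb y\bigr)=2^{N-1}\bigl(\tfrac14-D(\vecb y)\bigr).
\end{equation}

\begin{lemma}\label{lem:local}
If $X$ has size $N\geq3$ and its span is contained in $[-1,2]$, then
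\[
D(X)\geq\E_{v\text{ black}}\Bigl|v-\frac12\Bigr|-2^{2-N}\sum_{v\text{ white}}\bigl((-v)_++(v-1)_+\bigr).
\]
Equality holds if the span is contained in $[-\frac12,\frac32]$.
\end{lemma}

\begin{proof}
For $v\in[-1,2]$ we have
\begin{equation}\label{eq:phi}
\varphi(v)=v-v^2+2(-v)_++2(v-1)_+.
\end{equation}
Also $\varphi(w)\geq|w|-w^2$ for all $w$, with equality for $|w|\leq1$. Taking $w=v-\frac12$ gives
\[
\varphi\bigl(v+\tfrac12\bigr)\geq\bigl|v-\tfrac12\bigr|-\tfrac14+v-v^2.
\]
Since $N\geq3$, the polynomial $v-v^2$ has the same average over the two colours, so it cancels.
\end{proof}

\subsection{Bounding the convex part}
For $r\geq2$, define constants $c(N,\kappa)$, where $\kappa$ is read modulo $2$, by
\[
c(2r-1,r-1)=e_{r-1},\qquad c(2r,r-1)=\frac{r}{r+1}e_{r-1},\qquad c(2r-1,r)=c(2r,r)=\frac{r-1}{r}e_{r-1}.
\]

\begin{lemma}\label{lem:convex}
Let $N\geq3$, and let $b$ be the integer with $b\equiv\kappa\pmod2$ and $\frac{N-1}2\leq b<\frac{N+3}2$. There is $\sigma\in[-1,1)$ such that, with $s(b)=\sigma$ and $s(j)=\operatorname{sgn}(j-b)$ for $j\neq b$,
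\begin{equation}\label{eq:convex}
\E_\kappa|h_T-w|\geq\E_\kappa\,s(|T|)(h_T-w)=2w\,c(N,\kappa)
\end{equation}
for all $\vecb h\in\R^N$ and $w\in\R$. We have $\sigma=-1$ if and only if $b=\frac{N-1}2$. If $N$ is even, then
\begin{equation}\label{eq:sigma}
(1-\sigma)\binom{N-1}{b-1}\geq\binom{N-2}{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the number of heads in $N-2$ tosses of a fair coin. Choose $\sigma$ so that
\[
\sum_{j\equiv\kappa\ (\mathrm{mod}\ 2)}s(j)\binom{N-1}{j-1}=0.
\]
By Pascal's rule, this means that
\[
(1-\sigma)\binom{N-1}{b-1}=2^{N-2}\bigl(1-2\Pr(B\leq b-3)\bigr),\qquad
(1+\sigma)\binom{N-1}{b-1}=2^{N-2}\bigl(1-2\Pr(B\geq b)\bigr).
\]
As $B$ is symmetric about $\frac{N-2}2$, the first quantity is positive. The second is nonnegative, and vanishes only for $b=\frac{N-1}2$. If $N=2r$, then $b-3\leq r-2$, which gives \eqref{eq:sigma}.

The inequality in \eqref{eq:convex} holds because $|s|\leq1$. By the choice of $\sigma$, the middle expression does not depend on $\vecb h$, so it is a constant multiple of $w$. Evaluating at $\vecb h=\vecb1$ and $w=b$, it remains to show that $\E_\kappa\bigl||T|-b\bigr|=2b\,c(N,\kappa)$.

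We may take $B=|T\cap[N-2]|$. If $B\not\equiv b\pmod2$, then $|T|=B+1$. Otherwise $|T|$ is $B$ or $B+2$ with equal probability, and the even numbers $B-b$ and $B+2-b$ do not have opposite signs. Hence
\[
\E_\kappa\bigl||T|-b\bigr|=\E|B-(b-1)|.
\]
If $N=2r$ and $b=r$, this is $2(r-1)e_{r-1}$ by de Moivre's formula. If $N=2r$ and $b=r+1$, it is larger by $\Pr(B=r-1)=2e_{r-1}$. If $N=2r-1$, the values for $b=r-1$ and $b=r$ agree by symmetry. Their average is the mean deviation for $2r-2$ tosses, so both equal $2(r-1)e_{r-1}$. In each case we obtain $2b\,c(N,\kappa)$.
\end{proof}

We abbreviate
\[
c_N=c(N,1),\qquad\mu_N=\min_\kappa c(N,\kappa)=\frac{r-1}re_{r-1}.
\]
Checking the four residues modulo $4$ gives $c_N=2\theta_{N-1}e_{r-1}$. Since $2^{N-1}e_{r-1}=\binom{N-2}{\lfloor(N-2)/2\rfloor}$, we have
\begin{equation}\label{eq:gamma}
2^{N-1}\bigl(\tfrac14-c_N\bigr)=2\gamma_{N-1}.
\end{equation}
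By \eqref{eq:deficit}, our aim is therefore to prove $D(\vecb y)\geq c_N$.

\subsection{Splitting cubes}
Both inductions begin with cubes of size $3$. The first assertion of the next lemma is a form of Jacobsthal's inequality; compare the explicit evaluations in \cite{grimson,tw}.

\begin{lemma}\label{lem:three}
Let $X=(z;h_1,h_2,h_3;1)$. If $[z,z+h_2+h_3]$ contains an integer, then $D(X)\geq1/4$. If the span of $X$ contains an integer, then $D(X)\geq1/8$.
\end{lemma}

\begin{proof}
Put $x_j=\frac12-h_j$, so that $D(X)=\frac14-\frac14\sum_T(-1)^{|T|}\varphi(z-x_T)$. Let
\[
\tau(u)=u_+-(u-x_2)_+-(u-x_3)_++(u-x_2-x_3)_+=\bigl(\min(u,\,x_3,\,x_2+x_3-u)\bigr)_+.
\]
By \eqref{eq:phi} and periodicity,
\[
\varphi(u)-\varphi(u-x_2)-\varphi(u-x_3)+\varphi(u-x_2-x_3)=2\tau(\{u\})-2x_2x_3.
\]
Consequently,
\[
D(X)=\tfrac14-\tfrac12\tau(\{z\})+\tfrac12\tau(\{z-x_1\})\geq\tfrac14-\tfrac12\tau(\{z\}).
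\]
Under the first hypothesis, $\{z\}=0$ or $\{z\}\geq x_2+x_3$, so $\tau(\{z\})=0$. Under the second, $\{z\}=0$ or $\{z\}\geq x_2+x_3-h_1$. Then $\tau(\{z\})\leq\min(x_3,h_1)\leq\frac14$, because $x_3+h_1\leq\frac12$.
\end{proof}

\begin{lemma}\label{lem:first}
If $X$ has size $N\geq3$ and its span contains an integer, then $D(X)\geq\mu_N$.
\end{lemma}

\begin{proof}
We first record two numerical facts. Passing from $r$ to $r+1$ multiplies $\mu_N$ by $\frac{r(2r-1)}{2(r^2-1)}\leq1$, so $\mu_N$ is nonincreasing. Moreover $\mu_N\geq2^{1-N}$ for $N\geq4$: we have $\mu_4=\frac18$, and $\frac{r-1}r\binom{2r-2}{r-1}\geq4$ for $r\geq3$.

For $N=3$, reflect $X$ if necessary so that $\kappa=1$, and apply Lemma \ref{lem:three}. Let $N\geq4$. If the spans of both halves contain integers, then $D(X)\geq\mu_{N-1}\geq\mu_N$ by induction.

Otherwise, after reflecting and translating, the span $[z+h_1,z+H]$ of the upper half lies in $(0,1)$. The span of $X$ contains an integer, so $z=-\delta$ with $0\leq\delta<h_1$. All vertices other than $z$ lie in $(0,1)$. Lemma \ref{lem:local} and \eqref{eq:convex} with $w=\frac12+\delta$ now give
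\[
D(X)\geq(1+2\delta)\mu_N-2^{2-N}\delta\geq\mu_N.\qedhere
\]
\end{proof}

\subsection{Gaining from parity}
The two ends of a cube of odd size have different colours, and Lemma \ref{lem:convex} gives a better constant from one end than from the other. The next definition singles out the better end.

\begin{definition}
Let $X=(z;\vecb h;\kappa)$ have size $N=2r-1$. We call $X$ \emph{standard} if $\kappa\equiv r-1\pmod2$. The \emph{core} of $X$ is the span of its lower half if $X$ is standard, and the span of its upper half otherwise. We call $X$ \emph{good} if its core contains an integer.
\end{definition}

Reflection exchanges standard and nonstandard cubes, and preserves goodness.

\begin{lemma}\label{lem:second}
Let $X$ be a good cube of size $N=2r-1\geq3$. Then $D(X)\geq e_{r-1}$ if $r$ is even, and $D(X)\geq e_r$ if $r$ is odd.
\end{lemma}

\begin{proof}
We may assume that $X$ is standard. The case $r=2$ is Lemma \ref{lem:three}. Let $r\geq3$ and use induction. Halving twice produces four cubes
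\[
X_I=(z+h_I;h_3,\ldots,h_N;r-1+|I|),\qquad I\subseteq[2],
\]
whose average deficit is $D(X)$.

We begin with the estimate to be used when induction does not apply. Let $J$ be $[2]$ or $[3]$, and suppose that for some $I\subseteq J$ the interval
\begin{equation}\label{eq:interval}
[z+h_I,\ z+H-h_{J\setminus I}]
\end{equation}
contains no integer. Translate it into $(0,1)$, and write $z=-\delta$ and $z+H=1+\delta'$. The numbers $\delta,\delta'$ may be negative, and they satisfy
\begin{equation}\label{eq:overhang}
\delta<h_I,\qquad\delta'<h_{J\setminus I}.
\end{equation}
The core $[-\delta,1+\delta'-h_1]$ contains an integer, so
\[
g:=\max(\delta,\delta'-h_1)\geq0.
\]

By \eqref{eq:convex}, the average of $|v-\frac12|$ over black vertices is at least $(1+2\delta)e_{r-1}$. Taking complements shows that this average also equals $\E_r|h_T-\frac12-\delta'|$. Replacing $T$ by its symmetric difference with $\{1\}$ turns it into
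\[
\E_{r-1}\bigl|h'_T-(\tfrac12+\delta'-h_1)\bigr|,\qquad\vecb h'=(-h_1,h_2,\ldots,h_N),
\]
which is at least $(1+2(\delta'-h_1))e_{r-1}$. Thus the average is at least $(1+2g)e_{r-1}$. Provided that the span lies in $[-1,2]$, Lemma \ref{lem:local} yields
\begin{equation}\label{eq:stop}
D(X)\geq e_{r-1}+2^{2-N}(Lg-\Sigma),
\end{equation}
where
\[
L=\frac12\binom{2r-2}{r-1},\qquad
\Sigma=\sum_{|T|\equiv r}(\delta-h_T)_++\sum_{|T|\equiv r-1}(\delta'-h_T)_+,
\]
and the congruences are modulo $2$.

\smallskip
\emph{Case 1: $r$ is even.} Here $N\geq7$. Take $J=[3]$. The cores of the four cubes $X_I$ are among the eight intervals \eqref{eq:interval}. If all eight contain integers, then every $X_I$ is good, and induction gives $D(X)\geq e_{r-1}$ because $r-1$ is odd.

Otherwise we have \eqref{eq:overhang} for some $I\subseteq[3]$. Since $h_4+\cdots+h_N<1$, we have $h_3<\frac14$, so the span lies in $[-1,2]$. Only the empty set and pairs can contribute to the first sum in $\Sigma$, and only singletons to the second.

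If $\delta\leq h_1+h_3$, the only pair which can contribute is $\{1,2\}$. Every term is at most $g$, so $\Sigma\leq(N+2)g$.

If $\delta>h_1+h_3$, then $I\supseteq\{2,3\}$. Hence $\delta'<h_1$ and the second sum vanishes. In the first sum we use $\delta<h_1+h_2+h_3$. The sets $\emptyset$ and $\{1,2\}$ contribute at most $\delta$ each, the other pairs containing $1$ at most $\delta/2$ each, and the remaining pairs at most $\delta/3$ each. Therefore
\[
\Sigma\leq\Bigl(2+\frac{N-2}2+\frac13\binom{N-1}2\Bigr)g=\frac{N^2+8}6\,g.
\]

For $N\geq7$ we have $N+2\leq(N^2+8)/6\leq L$. Indeed, the three numbers are $9$, $9.5$ and $10$ when $N=7$, and increasing $r$ by one at least triples $L$ while it less than doubles $N^2+8$. Thus $\Sigma\leq Lg$ in both situations, and \eqref{eq:stop} gives $D(X)\geq e_{r-1}$.

\smallskip
\emph{Case 2: $r$ is odd.} Here $N\geq5$ and $L\geq r\geq3$. Take $J=[2]$, so that the intervals \eqref{eq:interval} are the spans of the $X_I$.

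Suppose first that all four spans contain integers. The cubes $X_{\{1\}}$ and $X_{\{2\}}$ are standard, while $X_\emptyset$ and $X_{\{1,2\}}$ are not. The left endpoints of their cores are therefore
\[
z+h_1\leq z+h_2\leq z+h_3\leq z+h_1+h_2+h_3.
\]
Each core has length $h_4+\cdots+h_N\geq2h_3$, so their union is the whole interval $[z+h_1,z+H]$. This interval contains the span of $X_{\{1\}}$, and hence an integer. So at least one $X_I$ is good. Applying induction to it and Lemma \ref{lem:first} to the other three, we obtain
\[
D(X)\geq\frac{e_{r-2}+3\mu_{N-2}}4=\frac{4r-7}{4(r-1)}e_{r-2}\geq\frac{(2r-3)(2r-1)}{4r(r-1)}e_{r-2}=e_r,
\]
where the second inequality is equivalent to $r\geq3$.

Otherwise we have \eqref{eq:overhang} for some $I\subseteq[2]$. Then $\delta,\delta'<h_1+h_2\leq1$, so the span lies in $[-1,2]$ and
\[
\Sigma=\sum_{j=1}^N(\delta-h_j)_++(\delta')_+.
\]
If $I=[2]$, then $\delta'<0$ and $\delta<2h_2$, so $\Sigma\leq g+(N-1)g/2=rg$. If $I\neq[2]$, then $\delta<h_2$, so $\Sigma\leq2g+h_1$. Moreover
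\[
5h_1\leq H=1+\delta+\delta'\leq1+2g+h_1,
\]
which gives $h_1\leq\frac14+\frac g2$. In either situation $\Sigma\leq Lg+\frac14$, and \eqref{eq:stop} gives $D(X)\geq e_{r-1}-2^{-N}$. This suffices, since $e_{r-1}-e_r=2^{-N}L/r\geq2^{-N}$.
\end{proof}

\subsection{Assembling the proof}
We return to the cubes $X(\vecb y)$. Let
\[
\cR_N=\bigl\{\vecb y\in[0,\tfrac12]^N:y_T\leq1\text{ for every }T\subsetneq[N]\bigr\},
\]
and write $\pm\cR_N$ for the union of $\cR_N$ and its negative. The two inductions control the deficit outside this region.

\begin{lemma}\label{lem:outside}
Let $N\geq3$ and $\vecb y\in[-\frac12,\frac12]^N$.
\begin{enumerate}
\item If $N\equiv3\pmod4$, then $D(\vecb y)\geq c_N$.
\item If $N\equiv1\pmod4$ and $\vecb y\notin\pm\cR_N$, then $D(\vecb y)\geq e_r$.
\item If $N\not\equiv3\pmod4$ and $\vecb y\notin\pm\cR_N$, then $D(\vecb y)\geq c_N+e_{r-1}/(3N)$.
\end{enumerate}
\end{lemma}

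\begin{proof}
If $N$ is odd and $\vecb y\in\cR_N$, all white vertices lie in $[0,1]$, so $D(\vecb y)\geq c_N$ by Lemmas \ref{lem:local} and \ref{lem:convex}. We may thus assume throughout that $\vecb y\notin\pm\cR_N$.

Order the coordinates so that $|y_1|\leq\cdots\leq|y_N|$, and put $\vecb y'=(y_2,\ldots,y_N)$. One half of $X(\vecb y)$ is $X(\vecb y')$, which has $0$ as a vertex. The other half, say $X''$, has vertices $y_T$ with $1\in T$. We claim that its span also contains an integer. This is clear if $y_1=0$, so by symmetry suppose $y_1>0$. If some $y_j$ is negative, then $y_1+y_j\leq0<y_1$, and the span contains $0$. If not, then $y_{[N]}>1$ because $\vecb y\notin\cR_N$, and the span contains $1$.

If $N$ is odd, it follows that $X(\vecb y)$ is good, and Lemma \ref{lem:second} gives (1) and (2). For $N\equiv1\pmod4$ we have $e_r=c_N+e_{r-1}/(2r)$, which gives (3) as well.

If $N\equiv0\pmod4$, apply (1) to $X(\vecb y')$ and Lemma \ref{lem:first} to $X''$. This gives
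\[
D(\vecb y)\geq\frac12\Bigl(1+\frac{r-1}r\Bigr)e_{r-1}=c_N+\frac{r-1}{2r(r+1)}e_{r-1}\geq c_N+\frac{e_{r-1}}{3N}.
\]

Finally let $N\equiv2\pmod4$, so that $r$ is odd. Both halves have deficit at least $\mu_{N-1}=c_N$. It suffices to show that one of them has deficit at least $e_r=c_N+e_{r-1}/N$. By (2), this holds if $\vecb y'\notin\pm\cR_{N-1}$. We may therefore assume, after changing sign, that $\vecb y'$ is nonnegative. Let $Y'=y_2+\cdots+y_N$.

If $Y'\geq1$, then $X(\vecb y')=(0;\vecb y';1)$ is good, since it is nonstandard and its core $[y_2,Y']$ contains $1$. If $Y'<1$, then $y_1<0$, because otherwise $\vecb y\in\cR_N$. Now $X''=(y_1;\vecb y';0)$ is standard, and its core $[y_1,y_1+Y'-y_2]$ contains $0$, so it is good. In both cases Lemma \ref{lem:second} completes the proof.
\end{proof}

Inside $\cR_N$ there is an exact formula. From now on, $b$, $\sigma$ and $s$ are those of Lemma \ref{lem:convex} with $\kappa=1$. Thus $b=2k+1$ with $k=\lfloor N/4\rfloor$, and $\sigma=-1$ exactly when $N\equiv3\pmod4$. Put $t=1/(2b)$ and $Y=y_{[N]}$, let $\varepsilon$ be $1$ for even $N$ and $0$ for odd $N$, and define
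\[
\psi_T(\vecb y)=\bigl|y_T-\tfrac12\bigr|-s(|T|)\bigl(y_T-\tfrac12\bigr)\geq0.
\]
For $\vecb y\in\cR_N$ the span of $X(\vecb y)$ lies in $[0,\frac32]$, so Lemmas \ref{lem:local} and \ref{lem:convex} give
\begin{equation}\label{eq:inside}
2^{N-1}\bigl(D(\vecb y)-c_N\bigr)=\sum_{|T|\text{ odd}}\psi_T(\vecb y)-2\varepsilon(Y-1)_+.
\end{equation}
We also have
\begin{equation}\label{eq:level}
\sum_{|T|=b}\psi_T(\vecb y)\geq(1-\sigma)\sum_{|T|=b}\bigl(y_T-\tfrac12\bigr)=\Lambda(Y-Nt),\qquad\Lambda=(1-\sigma)\binom{N-1}{b-1},
\end{equation}
with equality if all $y_j\geq t$.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By \eqref{eq:deficit}, \eqref{eq:gamma} and Lemma \ref{lem:outside}, we only need to study \eqref{eq:inside} on $\cR_N$.

Suppose that $N$ is even and $Y>1$. If $N\geq6$, then $Nt\leq1$ and $\Lambda>2$ by \eqref{eq:sigma}. If $N=4$, then $Nt<1$ and $\Lambda\geq2$. Either way, \eqref{eq:level} shows that \eqref{eq:inside} is positive.

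In all other cases the last term of \eqref{eq:inside} vanishes. Hence $D(\vecb y)\geq c_N$, with equality exactly when $\psi_T(\vecb y)=0$ for every set $T$ of odd size. This happens at $t\vecb1$, which belongs to $\cR_N$ because $N-1\leq2b$.

If $N\not\equiv3\pmod4$, then $|\sigma|<1$, so equality forces $y_T=\frac12$ whenever $|T|=b$. As $0<b<N$, this implies $\vecb y=t\vecb1$. If $N\equiv3\pmod4$, then $\sigma=-1$, and all the $\psi_T$ vanish on $[\frac1{2(b+2)},\frac1{2b}]^N\subseteq\cR_N$. Since $\frac12-\frac1{2b}=\frac k{2k+1}$ and $\frac12-\frac1{2(b+2)}=\frac{k+1}{2k+3}$, these are the points in the statement.
\end{proof}

\section{Arbitrary moduli}\label{sec:moduli}
Let $N=n+1$ and $\Gamma=\{\frac am-\frac12:a=0,\ldots,m\}$, and note that $\Gamma=-\Gamma$. By \eqref{eq:torus}, \eqref{eq:deficit} and \eqref{eq:gamma},
\begin{equation}\label{eq:grid}
\gamma_nm-M_n(m)=2^{N-2}m\min_{\vecb y\in\Gamma^N}\bigl(D(\vecb y)-c_N\bigr).
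\end{equation}
For $N\not\equiv3\pmod4$ and large $m$, the gap in Lemma \ref{lem:outside} confines the minimizers to $\pm\cR_N$. There we can use the standard smoothing argument for symmetric convex functions.

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Let $t_-\leq t\leq t_+$ be the nearest elements of $\Gamma$ on either side of $t$; they coincide if $t\in\Gamma$. Put $Q=\{t_-,t_+\}^N$. The coordinates of $m(\frac12\vecb1-\vecb y)$ for $\vecb y\in Q$ are the two roundings of $km/b$, so we want a minimizer in $Q$.

Since $m\geq b(b+2)$, we have $\psi_T=0$ on $Q$ whenever $|T|$ is odd and different from $b$. The point $t_-\vecb1$ lies in $\cR_N$, and \eqref{eq:inside} gives
\[
D(t_-\vecb1)-c_N=2^{1-N}(1+\sigma)N\binom{N-1}{b-1}(t-t_-).
\]
If $N\equiv3\pmod4$, this is zero and we are done. Assume otherwise. The largest probability in the distribution of the number of heads in $N-1\geq2r-2$ tosses is at most $2e_{r-1}$. As $t-t_-<1/m$ and $m\geq12N^2$, it follows that
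\[
D(t_-\vecb1)-c_N<\frac{4Ne_{r-1}}m\leq\frac{e_{r-1}}{3N}.
\]
By Lemma \ref{lem:outside}, the minimum in \eqref{eq:grid} is attained at some $\vecb y\in\cR_N$.

The set $\cR_N$ is convex and invariant under permuting coordinates. By \eqref{eq:inside}, $D$ is symmetric and convex on each of its slices with $Y$ fixed. If two coordinates of $\vecb y$ differ by at least $2/m$, move each towards the other by $1/m$. The new point is a convex combination of $\vecb y$ and a permutation of $\vecb y$, so $D$ does not increase, while $\sum y_j^2$ decreases. We may therefore assume that all coordinates differ by at most $1/m$.

If now $\vecb y\notin Q$, then all its coordinates are at most $t_-$, or all are at least $t_+$. In the first case, $\psi_T(\vecb y)\geq\psi_T(t_-\vecb1)$ for every set $T$ of odd size, and the last term of \eqref{eq:inside} vanishes at both points. So $D(\vecb y)\geq D(t_-\vecb1)$. In the second case $t_+\vecb1\in\cR_N$. Moving from $t_+\vecb1$ to $\vecb y$ increases the terms with $|T|=b$ by a total of $\Lambda(Y-Nt_+)$, and does not decrease the other $\psi_T$. It increases $2\varepsilon(Y-1)_+$ by at most $2\varepsilon(Y-Nt_+)$. Since $\Lambda\geq2\varepsilon$, we get $D(\vecb y)\geq D(t_+\vecb1)$. Thus there is a minimizer in $Q$.

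It remains to prove periodicity. As $N\leq2b$ and $m\geq12N^2$, we have $Q\subseteq\cR_N$. If $N\equiv0\pmod4$, then $Y\leq1$ on $Q$; if $N\equiv2\pmod4$, then $Nt=1$. For $\vecb y\in Q$ and $\vecb\eta=m(\vecb y-t\vecb1)$, equation \eqref{eq:inside} therefore shows that $2^{N-1}m(D(\vecb y)-c_N)$ equals
\[
\sum_{|T|=b}\bigl(|\eta_T|-\sigma\eta_T\bigr),
\]
with $2(\eta_{[N]})_+$ subtracted when $N\equiv2\pmod4$. The possible coordinates $m(t_\pm-t)$ of $\vecb\eta$ are the two rounding errors of $(k+1)m/b$, and these depend only on $m$ modulo $b$. The claim follows from \eqref{eq:grid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
The case $3\mid m$ is contained in Theorem \ref{thm:main}, so let $3\nmid m$. Here $N=5$, $b=3$, $\sigma=0$ and $c_5=\frac18$, and we have $-S_m=8m(\frac14-D(\vecb y))$. Outside $\pm\cR_5$, Lemma \ref{lem:outside} gives $D(\vecb y)\geq e_3=\frac5{32}$, so $-S_m\leq\lfloor3m/4\rfloor\leq m-2$.

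For $\vecb y\in\cR_5\cap\Gamma^5$, put $w_j=m(\frac12+y_j)\in\Z$. By \eqref{eq:inside},
\[
-S_m\leq m-\frac12\sum_{|T|=3}|w_T-2m|,
\]
with equality if $Y\geq\frac12$. We claim that the sum is at least $4$ for every $\vecb w\in\Z^5$. By smoothing, we may assume that $i$ coordinates equal $u+1$ and the others equal $u$. If $2m-3u\notin\{1,2\}$, all ten terms are nonzero. If $2m-3u=1$, the sum is $10,4,4,8,14,20$ for $i=0,\ldots,5$. If $2m-3u=2$, it takes the same values in reverse order. This proves the claim, and hence $-S_m\leq m-2$.

Equality is attained at $\vecb w=(2q,2q+1,2q+1,2q+1,2q+1)$ when $m=3q+1$, and at $\vecb w=(2q+1,2q+1,2q+1,2q+2,2q+2)$ when $m=3q+2$. In both cases the sum equals $4$, the vector $\vecb y$ is nonnegative, and $\frac12\leq Y\leq1$.
\end{proof}

\section*{Disclosure on the use of AI}
The proofs and the text of this paper were produced by an AI system. No step relies on a computer calculation.

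\end{document}
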